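\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\ex}[1]{\Omega^{\rm ex}_{#1}}
\newcommand{\Vbg}[1]{V^{\rm bg}_{#1}}
\DeclareMathOperator{\dist}{dist}

\title{Uniform convergence of the multigrid V-cycle for CutFEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the geometric multigrid V-cycle for Nitsche CutFEM discretizations, with ghost penalty, of the Poisson interface problem and the Poisson fictitious domain problem. If the problem is rediscretized on every level, the Nitsche penalty doubles under prolongation. An example shows that the condition number of the V-cycle can then grow exponentially with the number of levels. We prove that a fixed amount of extra smoothing near the interface prevents this. The smoother consists of one Gauss--Seidel sweep in the whole domain and a fixed number of sweeps in a strip of a fixed number of element layers. If the coarsest mesh is sufficiently fine, the V-cycle is then a contraction, uniformly in the mesh size, the number of levels, the position of the interface and the jump in the diffusion coefficient. If the coarse levels inherit the penalty of the finest level, as they do with Galerkin coarse operators, a single sweep is enough. The results hold for Lipschitz interfaces in two and three dimensions and for every fixed polynomial degree. No elliptic regularity is assumed.
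\end{abstract}

\section{Introduction}
In CutFEM a partial differential equation is discretized on a background mesh that ignores the interface or the boundary. Coupling and boundary conditions are imposed by Nitsche's method, and a ghost penalty controls the finite element functions on elements with small cuts \cite{HH,Bu,BH}. Since the background mesh is simple, a nested hierarchy of meshes is available for any geometry. Geometric multigrid is therefore the natural solver.

Most rigorous results on solvers for CutFEM concern splittings on a single mesh. Lehrenfeld and Reusken \cite{LR} treat linear elements without stabilization in two dimensions. Gross and Reusken \cite{GR} show that the stabilized method admits a stable splitting into the standard finite element space and a space of cut basis functions. Their constants depend on the jump in the diffusion coefficient. Preconditioners that are robust with respect to this jump are given in \cite{ADSS} and, for a discontinuous Galerkin method, in \cite{LLYZ}.

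Multigrid methods that use an unfitted discretization on every level are developed in \cite{LGR,dP,CK,BM}, where they are assessed by experiments. Ludescher, Gross and Reusken \cite{LGR} add an interface correction to the Gauss--Seidel smoother. Cui and Kanschat \cite{CK} repeat the smoother on the cut patches, and report that for cubic elements their V-cycle diverges without this repetition. According to the recent account of Badia and Manyer \cite{BM}, the only convergence theory for these ghost penalty multigrid methods is due to Wichrowski \cite{Wi}. It covers the two-level method and, under a smallness assumption, the W-cycle. It leaves the V-cycle open.

The main topic of this paper is the convergence of the V-cycle. The obstacle is that the level forms are not inherited. The penalty parameter on level $l$ is proportional to $h_l^{-1}$, so prolongation over $n$ levels can multiply the energy by $2^n$. We prove three results. In the first two, the contraction number is bounded below one independently of the mesh size, the number of levels, the position of the interface and the coefficient jump.
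\begin{itemize}
\item The V-cycle with rediscretized level forms and natural transfer operators is a uniform contraction if there is enough smoothing in a strip around the interface and the coarsest mesh is fine enough (Theorem~\ref{thm:main}). The number of sweeps and the number of element layers in the strip are fixed, so the extra work is of lower order. Away from the strip one sweep suffices. The usual V-cycle with sufficiently many global sweeps is covered as well.
\item If the penalty of the finest level is kept on all levels, or if Galerkin coarse operators are used, one sweep gives a uniform contraction and no strip is needed (Theorem~\ref{thm:one}).
\item In the first result a condition on the smoother cannot be avoided. For every fixed number of sweeps there is a ghost penalty parameter for which the condition number of the rediscretized V-cycle grows almost like $h^{-1}$ (Proposition~\ref{prop:counter}).
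\end{itemize}

The idea behind the first result is as follows. An exact identity expresses the overshoot of the V-cycle through the energies that the restricted errors carry in the few element layers next to the interface. After smoothing, these errors are almost discrete harmonic in a strip of $\kappa$ layers. We show that such a function has only a fraction $\kappa^{-s}$ of its energy in the innermost layers. On the other hand, the energies in the wide strips, summed over all levels, exceed the total energy by at most a factor $\log^2\kappa$. For large $\kappa$ the overshoot is therefore small, however many levels there are.

We briefly relate this to multigrid theory for fitted meshes. The framework for noninherited forms is that of Bramble, Pasciak and Xu \cite{BPX}; see \cite{GK} for its use with interior penalties. V-cycle results for such forms with sufficiently many smoothing steps are proved in \cite{Br,DGTZ}, using elliptic regularity. Our lower eigenvalue bound follows the regularity-free theory of \cite{BP}. The multilevel splitting it needs combines the interior coarse spaces of Kornhuber and Yserentant \cite{KY} with the extension from the subdomain with the larger coefficient, as in \cite{DSW}. As in \cite{GR}, the nonconforming part stays on the finest level. The decay estimate in the strip uses a discrete Caccioppoli argument \cite{NS} and Widman's hole-filling device \cite{Wid}. The new part is the upper eigenvalue bound obtained from this estimate.

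The paper is organized as follows. Section~\ref{sec:cut} describes the discretization and Section~\ref{sec:mg} the multigrid method. Section~\ref{sec:est} contains the basic estimates and Section~\ref{sec:split} the multilevel splitting. The convergence theorems are proved in Section~\ref{sec:conv}. Section~\ref{sec:counter} gives the counterexample.

\section{CutFEM for interface problems}\label{sec:cut}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz polytope. Let $\Gamma$ be the boundary of a Lipschitz domain that is compactly contained in $\Omega$, and assume that $\Omega\setminus\Gamma$ has exactly two components $\Omega_1,\Omega_2$. The model problem is to find $u\in H_0^1(\Omega)$ with
\[
 a(u,v):=\sum_{i=1}^2\alpha_i(\nabla u,\nabla v)_{\Omega_i}=(f,v)_\Omega\qquad\text{for all }v\in H_0^1(\Omega).
\]
The coefficients are constants. We number the subdomains such that
\[
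 \alpha_1\ge\alpha_2>0 .
\]
Either subdomain may be the inner one.

We write $U(r):=\{x:\dist(x,\Gamma)<r\}$ and use two standard properties of Lipschitz boundaries. First, moving $\Gamma$ along a smooth transversal vector field gives a \emph{collar} \cite{HMT}. This is a bi-Lipschitz map $\Phi$ from $\Gamma\times(-t_0,t_0)$ onto a neighborhood of $\Gamma$ in $\Omega$, such that $\Phi(y,0)=y$ and $\Phi(y,t)\in\Omega_1$ exactly for $t>0$. The distance of $\Phi(y,t)$ to $\Gamma$ is comparable to $|t|$. We fix $r_0\in(0,1]$ such that the closure of $U(r_0)$ lies in the collar. Second, for every ball $B$ of radius $R\ge r$,
\begin{equation}\label{eq:meas}
 |U(r)\cap B|\le C\,rR^{d-1},\qquad |\Gamma\cap B|_{d-1}\le C\,R^{d-1}.
\end{equation}

Let $\T_0,\dots,\T_L$, $L\ge1$, be nested, conforming, uniformly shape regular meshes of $\Omega$. The elements of $\T_l$ are closed, and their diameters are comparable to and at most $h_l:=2^{-l}h_0$. They are either simplices, with polynomials $\mathbb P_k$, or axis-parallel boxes, with polynomials $\mathbb Q_k$, where $k\ge1$. The corresponding Lagrange finite element space in $H_0^1(\Omega)$ is $\Vbg l$. Throughout we assume $h_0\le h_*$, where $h_*$ is a sufficiently small fixed multiple of $r_0$.

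The \emph{extended subdomain} $\ex{i,l}$ is the union of the elements of $\T_l$ that meet $\Omega_i$. The CutFEM space is
\[
 V_l:=V_{1,l}\times V_{2,l},\qquad V_{i,l}:=\{w|_{\ex{i,l}}: w\in\Vbg l\}.
\]
For $v=(v_1,v_2)\in V_l$ we put $\jump v:=(v_1-v_2)|_\Gamma$, and in $a(\cdot,\cdot)$ we use $v_i$ on $\Omega_i$. Since $\ex{i,l}\subset\ex{i,l-1}$, restriction gives an injection $V_{l-1}\to V_l$. This is the prolongation, and we omit it from the notation.

Let $n$ be the unit normal on $\Gamma$ pointing into $\Omega_2$. Put $\bar\alpha:=\alpha_1\alpha_2/(\alpha_1+\alpha_2)$ and $\avg{\alpha\partial_nv}:=\bar\alpha(\partial_nv_1+\partial_nv_2)$. The standard stabilized Nitsche form is
\begin{equation}\label{eq:form}
\begin{split}
 A_l(u,v):={}&a(u,v)-(\avg{\alpha\partial_nu},\jump v)_\Gamma-(\avg{\alpha\partial_nv},\jump u)_\Gamma
 +\gamma\bar\alpha h_l^{-1}(\jump u,\jump v)_\Gamma+G_l(u,v),\\
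 G_l(u,v):={}&\beta\sum_{i=1}^2\alpha_i\sum_{F\in\mathcal F_{i,l}}\sum_{j=1}^kh_l^{2j-1}(\jump{\partial_{n_F}^ju_i},\jump{\partial_{n_F}^jv_i})_F .
\end{split}
\end{equation}
Here $\mathcal F_{i,l}$ consists of the faces shared by two elements of $\ex{i,l}$, at least one of which meets $\Gamma$. The discrete problem is posed with $A_L$ on $V_L$.

The analysis uses only three properties of the level forms. To state them we fix a constant $c_0\ge3$ and define
\begin{align*}
 \E_l(v;r)&:=\sum_{i=1}^2\alpha_i\|\nabla v_i\|^2_{\ex{i,l}\cap U(r)}, & J_l(v)&:=\alpha_2h_l^{-1}\|\jump v\|_\Gamma^2,\\
 \|v\|_l^2&:=\E_l(v;\infty)+J_l(v), & b_l(v)^2&:=\E_l(v;c_0h_l)+J_l(v),\\
 |v|_l^2&:=h_l^{-2}\sum_{i=1}^2\alpha_i\|v_i\|^2_{\ex{i,l}} .
\end{align*}
Thus $b_l(v)^2$ is the energy of $v$ in the element layers next to $\Gamma$. From now on $A_l$ is any symmetric form on $V_l$ such that, for all $u,v\in V_l$,
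\begin{itemize}
\item[(A1)] $A_l(v,v)\sim\|v\|_l^2$;
\item[(A2)] $|A_l(u,v)-a(u,v)|\lesssim b_l(u)\,b_l(v)$;
\item[(A3)] $A_l(u,v)=0$ if the supports of $u$ and $v$ are more than $c_0h_l$ apart.
\end{itemize}
The constants hidden in $\lesssim$ and $\sim$ may depend on the shapes of $\Omega$ and $\Gamma$, on $k$ and $c_0$, on the mesh regularity, on the constants in (A1) and (A2), and on the overlap of the smoothing blocks introduced below. They do not depend on $l$, $L$, $h_0$, $\alpha_1$, $\alpha_2$, the position of $\Gamma$ in the meshes, or the smoothing parameters $\kappa,\nu,m$. We write $\|v\|_{A_l}^2:=A_l(v,v)$.

By \eqref{eq:meas}, polynomials satisfy $\|p\|_{\Gamma\cap T}^2\lesssim h_l^{-1}\|p\|_T^2$ on every $T\in\T_l$. Together with inverse estimates this gives
\begin{equation}\label{eq:inv}
 \|v\|_l\lesssim|v|_l\qquad\text{for all }v\in V_l .
\end{equation}
By following a line of the collar away from $\Gamma$, one links every element of $\ex{i,l}$ to an element contained in $\Omega_i$. The link is a chain of boundedly many elements of $\ex{i,l}$ in which consecutive elements share a face. The Poincar\'e inequality on these chains yields
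\begin{equation}\label{eq:chain}
 \|w\|_{\ex{i,l}}\lesssim\|w\|_{\Omega_i}+h_l\|\nabla w\|_{\ex{i,l}}\qquad\text{for all }w\in V_{i,l}.
\end{equation}

The form \eqref{eq:form} satisfies (A1)--(A3) for every $\beta>0$ and sufficiently large $\gamma$. Property (A3) is clear. Property (A2) follows from the trace and inverse estimates above and $\bar\alpha\sim\alpha_2$. The same chains give the ghost penalty estimate $\E_l(v;\infty)\lesssim a(v,v)+G_l(v,v)$, and (A1) follows by Young's inequality; cf.\ \cite{Bu,BGSS}. Other stabilizations are admissible as long as (A1)--(A3) hold, and they need not be related from one level to the next.

\begin{remark}\label{rem:fd}
The fictitious domain method \cite{BH} for the Dirichlet problem on $\Omega_2$ is obtained by setting $V_{1,l}:=\{0\}$, $\alpha_1=\alpha_2=\bar\alpha=1$ and $\avg{\alpha\partial_nv}:=\partial_nv_2$. All statements and proofs below apply to it, with $v_1=0$.
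\end{remark}

\section{The multigrid method}\label{sec:mg}
The nodal basis of $V_l$ consists of the pairs $(\phi,0)$ and $(0,\phi)$, where $\phi$ is a nodal basis function of $\Vbg l$ with its node in the respective extended subdomain. A \emph{block} is the span of some of these functions whose supports lie in a common ball of radius $c_0h_l$. Let $Z_1,\dots,Z_N$ be a list of blocks in which each basis function occurs at most a fixed number of times. Let $\pi_a$ be the $A_l$-orthogonal projection onto $Z_a$. We call
\[
 S=(I-\pi_N)\cdots(I-\pi_1)
\]
a \emph{sweep}, and we call it \emph{global} if the blocks span $V_l$. The point Gauss--Seidel method and the multiplicative vertex patch smoother, in any ordering, are examples.

On each level $l\ge1$ we fix a global sweep $S_l$. For $\kappa\ge1$, let $S_l^\Gamma$ be the sweep over those of its blocks that contain a basis function whose support meets $U(\kappa h_l)$. Let $W_l$ be the sum of these blocks. We consider two presmoothers, given by their error propagation operators:
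\begin{equation}\label{eq:smoothers}
 \text{(a)}\quad K_l=(S_l^\Gamma)^\nu S_l,\qquad\qquad\text{(b)}\quad K_l=(S_l^*S_l)^m .
\end{equation}
The star denotes the $A_l$-adjoint, that is, the reverse ordering. In (a) one global sweep is followed by $\nu$ sweeps in the strip. In (b) we perform $m$ symmetric global sweeps.

Define $P_{l-1}:V_l\to V_{l-1}$ by $A_{l-1}(P_{l-1}u,w)=A_l(u,w)$ for all $w\in V_{l-1}$. The V-cycle with presmoother $K_l$, postsmoother $K_l^*$ and an exact solve on level $0$ has the error propagation operator
\[
 E_0=0,\qquad E_l=K_l^*\bigl(I-(I-E_{l-1})P_{l-1}\bigr)K_l .
\]
The operator $I-E_L$ is the stiffness operator preconditioned by one V-cycle. It is self-adjoint with respect to $A_L$.

Given $u\in V_L$, we follow it down the hierarchy:
\[
 u_L:=u,\qquad \bar u_l:=K_lu_l,\qquad u_{l-1}:=P_{l-1}\bar u_l\qquad(l=L,\dots,1).
\]
For this sequence the subscript indicates the level. We put $D_0:=\|u_0\|_{A_0}^2$, $X_0:=0$, and for $l\ge1$
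\[
 D_l:=\|u_l\|_{A_l}^2-\|\bar u_l\|_{A_l}^2,\qquad X_l:=\|\bar u_l-u_{l-1}\|_{A_l}^2,\qquad
 \delta_l:=\|u_{l-1}\|_{A_l}^2-\|u_{l-1}\|_{A_{l-1}}^2 .
\]
Finally, $D:=\sum_lD_l$ and $X:=\sum_lX_l$. The numbers $D_l$ and $X_l$ are nonnegative. The defects $\delta_l$ vanish if the forms are inherited.

\begin{lemma}\label{lem:id}
For any symmetric positive definite level forms,
\begin{align}
 A_L((I-E_L)u,u)&=D,\label{eq:id1}\\
 D+X&=\|u\|_{A_L}^2+\sum_{l=1}^L\delta_l .\label{eq:id2}
\end{align}
If $u=\sum_{j=0}^Lw_j$ with $w_j\in V_j$, then
\begin{equation}\label{eq:id3}
 \|u\|_{A_L}^2=A_0(u_0,w_0)+\sum_{l=1}^L\Bigl(A_l(u_l,w_l)+\sum_{j<l}A_l(u_l-\bar u_l,w_j)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The recursion for $E_l$ gives
\[
 A_l((I-E_l)u_l,u_l)=D_l+A_{l-1}((I-E_{l-1})u_{l-1},u_{l-1}),
\]
and hence \eqref{eq:id1}. Since $A_l(\bar u_l,u_{l-1})=\|u_{l-1}\|^2_{A_{l-1}}$, we have
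\[
 D_l+X_l=\|u_l\|_{A_l}^2-\|u_{l-1}\|_{A_{l-1}}^2+\delta_l .
\]
Summation gives \eqref{eq:id2}. With $s_l:=\sum_{j\le l}w_j$ we have
\[
 A_l(u_l,s_l)=A_l(u_l,w_l)+A_l(u_l-\bar u_l,s_{l-1})+A_{l-1}(u_{l-1},s_{l-1}),
\]
and summation gives \eqref{eq:id3}.
\end{proof}

\section{Fundamental estimates}\label{sec:est}
Let $C_j\subset V_j$ be the space of pairs whose two components are restrictions of one piecewise linear function in $\Vbg j$. On boxes, ``linear'' means multilinear. Functions in $C_j$ have no jump across $\Gamma$, and they are harmonic in each element of $\T_j$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For $j\le l$, $w\in V_j$ and $r>0$ we have $\E_l(w;r)\lesssim\min\{1,r/h_j\}\,\|w\|_j^2$.
\item[(ii)] If $z\in V_l$ is supported in $U(r)$ and $h_l\le r\le r_0$, then $|z|_l\lesssim(r/h_l)\|z\|_l$.
\item[(iii)] For $j<l$, $w\in C_j$ and $z\in V_l$ we have
\[
 |a(z,w)|+|A_l(z,w)|\lesssim2^{(j-l)/2}|z|_l\|w\|_j .
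\]
\end{itemize}
\end{lemma}
\begin{proof}
For an element $T\in\T_j$ in $\ex{i,j}$ and a measurable set $\omega\subset T$, an inverse estimate gives
\begin{equation}\label{eq:thin}
 \|\nabla w_i\|_\omega^2\lesssim\frac{|\omega|}{|T|}\,\|\nabla w_i\|_T^2 .
\end{equation}
Together with \eqref{eq:meas} and $\ex{i,l}\subset\ex{i,j}$ this proves (i).

For (ii), integration along the lines of the collar gives $\|z_i\|_{\Omega_i}\lesssim r\|\nabla z_i\|_{\Omega_i}$. We then apply \eqref{eq:chain}.

For (iii), split $z_i=z_i'+z_i''$. Here $z_i''$ collects the basis functions whose support lies in the interior of some $T\cap\Omega_i$ with $T\in\T_j$. Since $w_i$ is harmonic in $T$, we have $a(z'',w)=0$. Inside $T$, the support of $z_i'$ lies within distance $2h_l$ of $\partial T\cup\Gamma$. It therefore has measure $\lesssim2^{j-l}|T|$. Now \eqref{eq:thin} and $\|z'\|_l\lesssim|z'|_l\lesssim|z|_l$ give the bound for $a$. Because $J_l(w)=0$, part (i) gives $b_l(w)^2\lesssim2^{j-l}\|w\|_j^2$. The bound for $A_l$ then follows from (A2) and \eqref{eq:inv}.
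\end{proof}

The next two lemmas collect the properties of the smoothers.

\begin{lemma}\label{lem:sweep}
Let $S$ be a sweep with respect to a symmetric positive definite form $A$ on $V_l$ that satisfies (A3). Let $v\in V_l$ and $\Delta:=\|v\|_A^2-\|Sv\|_A^2$. Then $v-Sv=\sum_az_a$ with $z_a\in Z_a$ and $\Delta=\sum_a\|z_a\|_A^2$. Moreover,
\begin{equation}\label{eq:sw0}
 \Bigl|A\Bigl(v,\sum_aw_a\Bigr)\Bigr|\lesssim\Delta^{1/2}\Bigl(\sum_a\|w_a\|_A^2\Bigr)^{1/2}\qquad\text{for all }w_a\in Z_a .
\end{equation}
For $A=A_l$ we have
\begin{equation}\label{eq:sw}
 |A_l(v,w)|\lesssim\Delta^{1/2}|w|_l\quad\text{for all }w\in\textstyle\sum_aZ_a,\qquad\quad |v-Sv|_l\lesssim\Delta^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z_a$ be the correction made in block $a$. The formula for $\Delta$ is Pythagoras' theorem. After step $a$ the iterate is orthogonal to $Z_a$, so $A(v,w_a)=\sum_{b\le a}A(z_b,w_a)$. By (A3) each block interacts with boundedly many others. This gives \eqref{eq:sw0}.

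A function $w\in\sum_aZ_a$ can be split along the nodal basis such that $\sum_a|w_a|_l^2\lesssim|w|_l^2$. With \eqref{eq:inv} this gives the first estimate in \eqref{eq:sw}. Next, $|z_a|_l\lesssim\|z_a\|_l$. This follows from Lemma~\ref{lem:basic}(ii) if the ball of the block meets $\Gamma$, and from Friedrichs' inequality in the ball otherwise. The bounded overlap of the blocks gives the second estimate.
\end{proof}

\begin{lemma}\label{lem:smoother}
Let $h_0\le h_*/\kappa$, and let $\pi_W$ be the $A_l$-orthogonal projection onto $W_l$. There is a constant $c_1>0$ with the following property. For the two smoothers in \eqref{eq:smoothers} put
\begin{equation}\label{eq:eta}
 \text{\rm(a)}\quad\eta:=e^{-c_1\nu/\kappa^2},\ \ C_K:=\kappa,\qquad\qquad\text{\rm(b)}\quad\eta:=\kappa^2/m,\ \ C_K:=\sqrt m .
\end{equation}
If $\eta\le\frac12$, then
\begin{equation}\label{eq:sm}
 \|u_l-\bar u_l\|_{A_l}^2\lesssim D_l,\qquad |u_l-\bar u_l|_l^2\lesssim C_K^2D_l,\qquad\|\pi_W\bar u_l\|_{A_l}^2\lesssim\eta D_l .
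\end{equation}
\end{lemma}
\begin{proof}
We write $\|\cdot\|$ for $\|\cdot\|_{A_l}$. Lemma~\ref{lem:basic}(ii) gives $|w|_l\lesssim\kappa\|w\|$ on $W_l$. Taking $w=\pi_Wv$ in \eqref{eq:sw}, we find
\begin{equation}\label{eq:pw}
 \|v\|^2-\|Sv\|^2\ge c_1\kappa^{-2}\|\pi_Wv\|^2\qquad\text{for }S=S_l\text{ and }S=S_l^\Gamma .
\end{equation}

(a) The sweep $S_l^\Gamma$ does not change $(I-\pi_W)v$. Hence \eqref{eq:pw} implies
\[
 \|\pi_WS_l^\Gamma v\|^2\le(1-c_1\kappa^{-2})\|\pi_Wv\|^2 .
\]
With $u':=S_lu_l$ we obtain $\|\pi_W\bar u_l\|^2\le\eta\|\pi_Wu'\|^2$ and $D_l\ge(1-\eta)\|\pi_Wu'\|^2$. This proves the third estimate. Furthermore, $u'-\bar u_l\in W_l$ and $\|u'-\bar u_l\|\le2\|\pi_Wu'\|\lesssim D_l^{1/2}$, while $|u_l-u'|_l\lesssim D_l^{1/2}$ by \eqref{eq:sw}. The first two estimates follow.

(b) The operator $S_l^*S_l$ is self-adjoint with spectrum in $[0,1]$. On this interval
\[
 (1-\lambda^m)^2\le1-\lambda^{2m},\qquad 2m(1-\lambda)\lambda^{2m}\le1-\lambda^{2m}.
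\]
These inequalities give $\|u_l-\bar u_l\|^2\le D_l$ and $\|\bar u_l\|^2-\|S_l\bar u_l\|^2\le D_l/(2m)$. With \eqref{eq:pw} we get the first and third estimates. The second follows by applying \eqref{eq:sw} to each of the $2m$ sweeps and using the Cauchy--Schwarz inequality.
\end{proof}

We now come to the key estimate. It says that a function which is almost discrete harmonic in a wide strip has little energy next to the interface. The residual in the strip is measured by
\[
 \varrho_l(v;R):=\sup\{A_l(v,z):\ z\in V_l\text{ supported in }U(R),\ \|z\|_l\le1\}.
\]

\begin{lemma}\label{lem:decay}
There are constants $s>0$ and $\kappa_0\ge2$ such that, for all $v\in V_l$ and $\kappa_0h_l\le R\le r_0$,
\begin{equation}\label{eq:decay}
 b_l(v)^2\lesssim(h_l/R)^s\,\E_l(v;R)+\varrho_l(v;R)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $h=h_l$ and define $\varphi$ on the collar by $\varphi(\Phi(y,t))=t$. After rescaling $t$ we may assume $|\nabla\varphi|\le1$. The strips $\{|\varphi|<r\}$ and $U(r)$ contain each other after multiplication of $r$ by a constant, and $\E_l$ and $\varrho_l$ increase with the strip. It therefore suffices to work with the strips $\{|\varphi|<r\}$. In this proof we denote them by $U(r)$, also in the definitions of $\E_l$ and $\varrho_l$. The quantity $b_l$ is left unchanged. Put
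\[
 F(r):=\E_l(v;r)+J_l(v),\qquad\varrho:=\varrho_l(v;R).
\]
Fix a constant $M\ge4$ such that $U(Mh)$ contains all points within distance $c_0h$ of $\Gamma$. Then $b_l(v)^2\le F(Mh)$.

Let $0<\theta\le\frac12$, and let $r$ satisfy $Mh\le\theta r$ and $10r\le R$. In particular $h\le r/8$ and $h/r\le\theta$. We denote by
\[
 H:=F(10r)-F(\theta r)
\]
the energy of $v$ in $\{\theta r\le|\varphi|<10r\}$. The constants in Steps 1 and 2 do not depend on $\theta$.

\emph{Step 1: a comparison function without jump.} On $U(4r)$ define
\[
 \tilde w(\Phi(y,t)):=v_1(\Phi(y,t+5r)).
\]
This function uses only values of $v_1$ in $\{r<\varphi<9r\}$. Let $w$ be its Cl\'ement interpolant of degree one on the elements that meet $U(3r)$. Then
\begin{equation}\label{eq:w}
 \alpha_1\bigl(\|\nabla w\|_{U(3r)}^2+h^{-2}\|w-\tilde w\|_{U(3r)}^2\bigr)\lesssim\alpha_1\|\nabla\tilde w\|^2_{U(4r)}\lesssim H .
\end{equation}
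Let $\Sigma_i:=\Omega_i\cap\{r\le|\varphi|<3r\}$. We compare $v_i$ with $\tilde w$ on $\Sigma_i$ by integrating along the lines $t\mapsto\Phi(y,t)$. For $i=1$ the path stays in $\{r\le\varphi<8r\}$, so
\[
 \alpha_1r^{-2}\|v_1-\tilde w\|_{\Sigma_1}^2\lesssim H .
\]
For $i=2$ the path crosses $\Gamma$. Let $g_y(t)$ denote $|\nabla v_1|$ at $\Phi(y,t)$ for $t>0$, and $|\nabla v_2|$ at this point for $t<0$. At a point $\Phi(y,t)\in\Sigma_2$ we have
\[
 |v_2-\tilde w|^2\lesssim|\jump v(y)|^2+\theta r\int_{|\tau|<\theta r}g_y(\tau)^2\,d\tau+r\int_{\theta r<|\tau|<8r}g_y(\tau)^2\,d\tau .
\]
We integrate over $\Sigma_2$ and use $\alpha_2\le\alpha_1$. This gives
\[
 \alpha_2r^{-2}\|v_2-\tilde w\|_{\Sigma_2}^2\lesssim(h/r)J_l(v)+\theta\,\E_l(v;\theta r)+H\le\theta F(\theta r)+H .
\]
Combining these estimates with \eqref{eq:w}, we obtain
\begin{equation}\label{eq:shell}
 r^{-2}\sum_{i=1}^2\alpha_i\|v_i-w\|_{\Sigma_i}^2\lesssim Y:=H+\theta F(\theta r).
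\end{equation}

\emph{Step 2: a test function.} Let $\chi$ be a cutoff function with $0\le\chi\le1$, $\chi=1$ on $U(3r/2)$, $\chi=0$ outside $U(2r)$ and $|\nabla\chi|\lesssim r^{-1}$. Let $z_i\in V_{i,l}$ be the nodal interpolant of $\chi(v_i-w)$, and put $q:=v-z$. Then $z$ is supported in $U(3r)$.

On all elements that meet $U(r)$ we have $q_i=w$. Hence $J_l(q)=0$ and, by \eqref{eq:w},
\begin{equation}\label{eq:q}
 b_l(q)^2\le\E_l(q;r)\lesssim H .
\end{equation}
Every other element $T$ on which $z\ne0$ lies in one of the sets $\Sigma_i$. On such an element we freeze $\chi$ at one point and apply an inverse estimate to the remainder. This gives
\[
 \|\nabla q_i\|_T\lesssim\|\nabla v_i\|_T+\|\nabla w\|_T+r^{-1}\|v_i-w\|_T .
\]
By \eqref{eq:w} and \eqref{eq:shell}, the energy of $q$ on the support of $z$ is therefore $\lesssim Y$. With (A2) and \eqref{eq:q} we get $|A_l(q,z)|\lesssim Y^{1/2}\|z\|_l$. Consequently
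\[
 \|z\|_l^2\lesssim A_l(v,z)-A_l(q,z)\lesssim(\varrho+Y^{1/2})\|z\|_l .
\]
Since $v=z+q$, we conclude from this and \eqref{eq:q} that, with a constant $C_1\ge1$,
\[
 F(\theta r)\le2\|z\|_l^2+2\E_l(q;r)\le C_1\bigl(\varrho^2+H+\theta F(\theta r)\bigr).
\]

\emph{Step 3: hole filling.} We choose $\theta:=1/(2C_1)$ and absorb the last term. Inserting the definition of $H$ then gives
\[
 F(\theta r)\le\vartheta\bigl(F(10r)+\varrho^2\bigr),\qquad\vartheta:=\frac{2C_1}{1+2C_1}<1 .
\]
We iterate this inequality along the radii $R(\theta/10)^j$, as long as they are at least $Mh$. With $s:=\log\vartheta/\log(\theta/10)>0$ we obtain
\[
 b_l(v)^2\le F(Mh)\lesssim(h/R)^sF(R)+\varrho^2 .
\]
Finally, $F(R)\le\E_l(v;R)+b_l(v)^2$. For sufficiently large $R/h$ the last term can be absorbed, and \eqref{eq:decay} follows.
\end{proof}

\section{Stable multilevel splitting}\label{sec:split}
We split a CutFEM function into components that have no jump, except on the finest level. These components do not see the growth of the penalty parameter.

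\begin{lemma}\label{lem:split}
Every $v\in V_L$ can be written as $v=\sum_{j=0}^Lw_j$, with $w_j\in C_j$ for $j<L$ and $w_L\in V_L$, such that
\begin{equation}\label{eq:split}
 \|w_0\|_0^2+\sum_{j=1}^L|w_j|_j^2\lesssim\|v\|_L^2 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: approximation from inside.} Let $O=\Omega$ or $O=\Omega_2$, and let $p\in H_0^1(O)$ be extended by zero. Let $g_j$ be obtained from $p$ by restricting its Fourier transform to $|\xi|\le h_j^{-1}$. Let $I_jg_j$ be the piecewise linear nodal interpolant of $g_j$ on $\T_j$. The interpolation error estimate and Plancherel's theorem give $\|\nabla I_jg_j\|_\Omega\lesssim\|\nabla p\|_\Omega$ and
\[
 \sum_jh_j^{-2}\|p-I_jg_j\|_\Omega^2\lesssim\sum_j\bigl(h_j^{-2}\|p-g_j\|_{\R^d}^2+h_j^2\|\nabla^2g_j\|_{\R^d}^2\bigr)\lesssim\|\nabla p\|_\Omega^2 .
\]
Define $Q_jp$ from $I_jg_j$ by setting to zero the values at all vertices within distance $h_j$ of $\R^d\setminus O$. Then $Q_jp$ vanishes on every element that meets $\R^d\setminus O$. Moreover,
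\[
 \|I_jg_j-Q_jp\|_\Omega\lesssim\|p-I_jg_j\|_\Omega+\|p\|_{\{\dist(\cdot,\partial O)\le2h_j\}} .
\]
Hardy's inequality on the Lipschitz domain $O$ yields
\[
 \sum_jh_j^{-2}\|p\|^2_{\{\dist(\cdot,\partial O)\le2h_j\}}\lesssim\|p/\dist(\cdot,\partial O)\|_O^2\lesssim\|\nabla p\|_\Omega^2 .
\]
With an inverse estimate we conclude that
\begin{equation}\label{eq:Q}
 \sum_jh_j^{-2}\|p-Q_jp\|_\Omega^2+\max_j\|\nabla Q_jp\|_\Omega^2\lesssim\|\nabla p\|_\Omega^2 .
\end{equation}

\emph{Step 2: separation of the subdomains.} If $\Omega_1$ is the outer subdomain, put $c:=0$ and $\zeta:=0$. Otherwise let $c$ be the mean value of $v_1$ over $\Omega_1$. In that case let $\zeta\in\Vbg0$ be the piecewise linear interpolant of a fixed cutoff function, such that $\zeta=1$ on $\ex{1,0}$ and $|\nabla\zeta|\lesssim1$. The trace, Poincar\'e and Friedrichs inequalities give
\[
 |c|\lesssim\|\nabla v_1\|_{\Omega_1}+\|\jump v\|_\Gamma+\|\nabla v_2\|_{\Omega_2},\qquad\text{hence}\qquad\alpha_2c^2\lesssim\|v\|_L^2 .
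\]
In both cases $(v_1-c)|_{\Omega_1}$ has an extension $p_1\in H_0^1(\Omega)$ with $\alpha_1\|\nabla p_1\|_\Omega^2\lesssim\|v\|_L^2$.

On $\Omega_2$ consider $\psi:=v_2-c\zeta-p_1$. It equals $-\jump v$ on $\Gamma$, it vanishes on $\partial\Omega\cap\partial\Omega_2$, and $\alpha_2\|\nabla\psi\|_{\Omega_2}^2\lesssim\|v\|_L^2$. Integration along the collar gives
\[
 \|\psi\|^2_{\Omega_2\cap U(h_L)}\lesssim h_L\|\jump v\|_\Gamma^2+h_L^2\|\nabla\psi\|_{\Omega_2}^2 .
\]
Therefore $p_2:=\min\{1,\dist(\cdot,\Gamma)/h_L\}\,\psi$ lies in $H_0^1(\Omega_2)$ and satisfies
\begin{equation}\label{eq:p2}
 \alpha_2\bigl(\|\nabla p_2\|_{\Omega_2}^2+h_L^{-2}\|\psi-p_2\|_{\Omega_2}^2\bigr)\lesssim\|v\|_L^2 .
\end{equation}

\emph{Step 3: the splitting.} We apply Step 1 to $p_1$ with $O=\Omega$ and to $p_2$ with $O=\Omega_2$. Put
\[
 s_j:=c\zeta+Q_jp_1+Q_jp_2\in C_j .
\]
On $\ex{1,j}$ the function $\zeta$ is constant, and $Q_jp_2$ and $Q_{j-1}p_2$ vanish. So only $p_1$ is ever multiplied by the weight $\alpha_1$, and \eqref{eq:Q} gives
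\[
 \max_j\|s_j\|_j^2+\sum_{j=1}^L|s_j-s_{j-1}|_j^2\lesssim\alpha_2c^2+\alpha_1\|\nabla p_1\|_\Omega^2+\alpha_2\|\nabla p_2\|_\Omega^2\lesssim\|v\|_L^2 .
\]
The remainder $e:=v-s_L$ satisfies
\[
 e_1=p_1-Q_Lp_1\ \text{ on }\Omega_1,\qquad e_2=(\psi-p_2)+(p_1-Q_Lp_1)+(p_2-Q_Lp_2)\ \text{ on }\Omega_2 .
\]
By \eqref{eq:chain}, \eqref{eq:Q} and \eqref{eq:p2},
\[
 |e|_L^2\lesssim h_L^{-2}\sum_i\alpha_i\|e_i\|_{\Omega_i}^2+\|e\|_L^2\lesssim\|v\|_L^2 .
\]
We take $w_0:=s_0$, $w_j:=s_j-s_{j-1}$ for $0<j<L$, and $w_L:=s_L-s_{L-1}+e$.
\end{proof}

The splitting gives the lower eigenvalue bound, with no condition on the amount of smoothing.

\begin{proposition}\label{prop:lower}
Let each $K_l$ be a product of sweeps that begins with a global one. Suppose that $|u_l-\bar u_l|_l^2\lesssim C_K^2D_l$ for $1\le l\le L$, with $C_K\ge1$. Then
\[
 A_L((I-E_L)u,u)\gtrsim C_K^{-2}\|u\|_{A_L}^2 .
\]
If $K_l$ consists of at most $n$ sweeps, the hypothesis holds with $C_K=\sqrt n$.
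\end{proposition}
\begin{proof}
We insert the splitting of $u$ from Lemma~\ref{lem:split} into \eqref{eq:id3}. The first sweep and \eqref{eq:sw} give $|A_l(u_l,w_l)|\lesssim D_l^{1/2}|w_l|_l$. With Lemma~\ref{lem:basic}(iii) we obtain
\[
 \|u\|_{A_L}^2\lesssim D_0^{1/2}\|w_0\|_0+\sum_{l=1}^LD_l^{1/2}\Bigl(|w_l|_l+C_K\sum_{j<l}2^{(j-l)/2}\|w_j\|_j\Bigr).
\]
By Young's convolution inequality, \eqref{eq:inv} and \eqref{eq:split}, the right-hand side is $\lesssim C_KD^{1/2}\|u\|_{A_L}$. Now use \eqref{eq:id1}. The last statement follows by applying \eqref{eq:sw} to each sweep.
\end{proof}

\section{Uniform convergence of the V-cycle}\label{sec:conv}
We first treat the V-cycle in which every level carries its own discretization.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). Let $K_l$ be one of the smoothers in \eqref{eq:smoothers}, with $\eta$ and $C_K$ as in \eqref{eq:eta}. There are constants $C\ge1$ and $c>0$ such that the following holds. If $\kappa\ge2\kappa_0$, $h_0\le h_*/\kappa$ and
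\begin{equation}\label{eq:eps}
 \varepsilon:=C\bigl(\kappa^{-s}\log^2\kappa+\eta\bigr)\le\tfrac13,
\end{equation}
then the spectrum of $I-E_L$ lies in $[\,c\,C_K^{-2},\,(1-\varepsilon)^{-1}]$. In particular,
\[
 \|E_L\|_{A_L}\le\max\bigl\{1-c\,C_K^{-2},\ \tfrac12\bigr\}<1 .
\]
Condition \eqref{eq:eps} is met by choosing first $\kappa$, and then $\nu$ or $m$, sufficiently large. These choices and the constant $c$ are independent of $L$, $h_0$, $\alpha_1$, $\alpha_2$ and the position of $\Gamma$ in the meshes.
\end{theorem}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:smoother} and Proposition~\ref{prop:lower}. For the upper bound we show that
\begin{equation}\label{eq:goal}
 \sum_{l=1}^L|\delta_l|\lesssim\bigl(\kappa^{-s}\log^2\kappa+\eta\bigr)(D+X).
\end{equation}

For $w\in V_{l-1}$ we have $b_l(w)^2\le2b_{l-1}(w)^2$. Applying (A2) on the levels $l$ and $l-1$, we get
\[
 |\delta_l|\lesssim b_{l-1}(u_{l-1})^2 .
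\]
Lemma~\ref{lem:decay} on level $l-1$, with $R=\kappa h_l$, then gives
\begin{equation}\label{eq:dl}
 |\delta_l|\lesssim\kappa^{-s}\,\E_{l-1}(u_{l-1};\kappa h_l)+\varrho_{l-1}(u_{l-1};\kappa h_l)^2 .
\end{equation}

We begin with the residual. Let $z\in V_{l-1}$ be supported in $U(\kappa h_l)$. Then $z\in W_l$ and $\|z\|_l^2\le2\|z\|_{l-1}^2$. By the definition of $P_{l-1}$,
\[
 A_{l-1}(u_{l-1},z)=A_l(\bar u_l,z)=A_l(\pi_W\bar u_l,z).
\]
The third estimate in \eqref{eq:sm} therefore gives
\begin{equation}\label{eq:res}
 \varrho_{l-1}(u_{l-1};\kappa h_l)^2\lesssim\eta D_l .
\end{equation}

To estimate the energies in the strips, put $d_0:=u_0$ and $d_j:=u_j-u_{j-1}\in V_j$ for $j\ge1$. Since $d_j=(u_j-\bar u_j)+(\bar u_j-u_{j-1})$, the first estimate in \eqref{eq:sm} gives $\|d_j\|_j^2\lesssim D_j+X_j$. From $u_l=\sum_{j\le l}d_j$ and Lemma~\ref{lem:basic}(i) we get
\[
 \E_l(u_l;\kappa h_l)^{1/2}\lesssim\sum_{j\le l}\min\{1,\kappa2^{j-l}\}^{1/2}\,\|d_j\|_j .
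\]
We have $\sum_{n\ge0}\min\{1,\kappa2^{-n}\}^{1/2}\lesssim\log\kappa$. Young's convolution inequality thus yields
\begin{equation}\label{eq:strips}
 \sum_{l=0}^{L-1}\E_l(u_l;\kappa h_l)\lesssim\log^2\kappa\;(D+X).
\end{equation}
Since $h_l\le h_{l-1}$, summation of \eqref{eq:dl} and use of \eqref{eq:res} and \eqref{eq:strips} prove \eqref{eq:goal}.

Let $C\ge1$ be an upper bound for the constant in \eqref{eq:goal}. Then \eqref{eq:id2} gives
\[
 D+X\le\|u\|_{A_L}^2+\varepsilon(D+X).
\]
By \eqref{eq:id1} we conclude that $A_L((I-E_L)u,u)=D\le(1-\varepsilon)^{-1}\|u\|_{A_L}^2\le\frac32\|u\|_{A_L}^2$.
\end{proof}

For smoother (a) the bound does not depend on $\nu$. It also holds if the sweeps in the strip are replaced by an exact solve on $W_l$, which corresponds to $\eta=0$. By \eqref{eq:meas}, $\dim W_l\lesssim\kappa h_l^{1-d}$. Hence the sweeps in the strips cost $O(\nu\kappa h_L^{1-d})$ operations per cycle, compared with $O(h_L^{-d})$ for the global sweeps. The method has optimal complexity.

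\begin{remark}
If the V-cycle is used as a preconditioner, the condition $h_0\le h_*/\kappa$ can be relaxed to $h_0\le h_*$. Let $l_0\le1+\log_2\kappa$ be the first level with $h_{l_0}\le h_*/\kappa$. The proof above, applied to the levels $l_0,\dots,L$, gives
\[
 \|u_{l_0}\|_{A_{l_0}}^2+\sum_{l>l_0}D_l\le\tfrac32\|u\|_{A_L}^2 .
\]
Since $\|u_{l-1}\|_{A_{l-1}}\lesssim\|u_l\|_{A_l}$, the remaining terms $D_0,\dots,D_{l_0}$ are bounded by a multiple of $\|u\|_{A_L}^2$ that depends only on $\kappa$. Proposition~\ref{prop:lower} applies without change. So the condition number is still uniformly bounded.
\end{remark}

The extra smoothing becomes unnecessary if the coarse levels inherit the penalty. We consider two choices of level forms $\hat A_l$, both with $\hat A_L=A_L$.
\begin{itemize}
\item[(G)] \emph{Galerkin forms:} $\hat A_l:=A_L$ on $V_l$. Here (A1)--(A3) are needed only on level $L$.
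\item[(P)] \emph{Rediscretization with the finest penalty:} $\hat A_l$ is the form \eqref{eq:form} with $\gamma h_l^{-1}$ replaced by $\gamma h_L^{-1}$.
\end{itemize}
We call a block \emph{paired} if it contains $(\phi,0)$ exactly when it contains $(0,\phi)$, for every node at which both functions exist. The simplest example is the Gauss--Seidel method with $2\times2$ blocks at the doubled nodes. For the fictitious domain method every block is paired.

\begin{theorem}\label{thm:one}
Consider the V-cycle for the forms (G) or (P), where $K_l$ is a single global sweep over paired blocks. Then the spectrum of $I-E_L$ lies in $[c,1]$, and hence $\|E_L\|_{A_L}\le1-c$. The constant $c>0$ is independent of $L$, $h_0\le h_*$, $\alpha_1$, $\alpha_2$ and the position of $\Gamma$ in the meshes.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:id} with the forms $\hat A_l$.

\emph{Upper bound.} In case (G) we have $\delta_l=0$. In case (P) we have
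\[
 \delta_l=G_l(u_{l-1},u_{l-1})-G_{l-1}(u_{l-1},u_{l-1}).
\]
A function in $V_{l-1}$ has no jumps across fine faces in the interior of a coarse element. Every other face in $\mathcal F_{i,l}$ is part of a face in $\mathcal F_{i,l-1}$, and $h_l<h_{l-1}$. So $\delta_l\le0$. In both cases \eqref{eq:id2} gives $D\le\|u\|_{A_L}^2$.

\emph{Lower bound.} Put $l':=L$ in case (G) and $l':=l$ in case (P). For $z,w\in V_l$ we then have
\begin{equation}\label{eq:hat}
 \|z\|_{l'}^2\lesssim\hat A_l(z,z),\qquad\hat A_l(z,w)=A_{l'}(z,w)\quad\text{if }\jump w=0 .
\end{equation}
In particular, $\hat A_l(w,w)\lesssim\|w\|_{l'}^2\le\|w\|_l^2$ if $\jump w=0$. We insert the splitting of $u$ from Lemma~\ref{lem:split} into \eqref{eq:id3} and estimate the three types of terms.

First, $|\hat A_0(u_0,w_0)|\lesssim D_0^{1/2}\|w_0\|_0$.

Second, we claim that $|\hat A_l(u_l,w_l)|\lesssim D_l^{1/2}|w_l|_l$ for $l\ge1$. For $l=L$ this is \eqref{eq:sw}. For $l<L$ we expand $w_l\in C_l$ in the pairs $(\phi,\phi)$. Because the blocks are paired, this gives $w_l=\sum_aw_{l,a}$ with $w_{l,a}\in Z_a$ and $\jump{w_{l,a}}=0$. Hence
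\[
 \sum_a\hat A_l(w_{l,a},w_{l,a})\lesssim\sum_a|w_{l,a}|_l^2\lesssim|w_l|_l^2,
\]
and the claim follows from \eqref{eq:sw0}.

Third, write $u_l-\bar u_l=\sum_az_a=z^\Gamma+z^\circ$. Here $z^\Gamma$ collects the corrections from those blocks that contain a basis function whose support meets $U(c_0h_l)$. For the other blocks (A2) gives $\hat A_l(z_a,\cdot)=a(z_a,\cdot)$. Friedrichs' inequality then shows $|z^\circ|_l^2\lesssim D_l$, and Lemma~\ref{lem:basic}(iii) yields
\[
 |\hat A_l(z^\circ,w_j)|\lesssim2^{(j-l)/2}D_l^{1/2}\|w_j\|_j\qquad(j<l).
\]
The function $z^\Gamma$ is supported in $U(4c_0h_l)$. By (A3), $\hat A_l(z^\Gamma,z^\Gamma)\lesssim\sum_a\hat A_l(z_a,z_a)=D_l$. From \eqref{eq:hat}, (A2) and Lemma~\ref{lem:basic}(i) we get
\[
 |\hat A_l(z^\Gamma,w_j)|\lesssim\|z^\Gamma\|_{l'}\,\E_{l'}(w_j;4c_0h_l)^{1/2}\lesssim2^{(j-l)/2}D_l^{1/2}\|w_j\|_j .
\]
We now sum as in the proof of Proposition~\ref{prop:lower} and obtain $\|u\|_{A_L}^2\lesssim D$.
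\end{proof}

\section{A counterexample}\label{sec:counter}
We show that no number of smoothing steps makes the rediscretized V-cycle uniform for all admissible forms. Consider the fictitious domain method with linear elements on the interval $(x_\Gamma,1)$, where $x_\Gamma\in(0,\frac12)$ is arbitrary. The meshes on $(0,1)$ are uniform, with $h_0=\frac18$. The boundary condition at $x=1$ is imposed strongly. On level $l$ let $x_0\le x_\Gamma<x_1<x_2<\cdots$ be the nodes. The form \eqref{eq:form} reads
\[
 A_l(v,z)=\int_{x_\Gamma}^1v'z'\,dx+\bigl(v'z+vz'+\gamma h_l^{-1}vz\bigr)(x_\Gamma)+\beta h_l\jump{v'}(x_1)\jump{z'}(x_1).
\]
We fix $\gamma=10$ and take $\beta\ge1$. For linear elements the point Gauss--Seidel smoother coincides with the vertex patch smoother.

\begin{proposition}\label{prop:counter}
Let $n\ge1$ and $1<\lambda<2$. There is $\beta_0$ such that the following holds for all $\beta\ge\beta_0$ and all $x_\Gamma$. If each $K_l$ consists of at least one and at most $n$ point Gauss--Seidel sweeps, in any ordering, then $I-E_L$ has the eigenvalue $1$ and an eigenvalue of size at least $c\lambda^L$, with an absolute constant $c>0$. In particular, the V-cycle diverges for large $L$.
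\end{proposition}
\begin{proof}
For $v\in V_l$ put
\[
 t:=v(x_\Gamma),\qquad\sigma:=\max_a|v(x_{a+1})-v(x_a)|,\qquad\omega(v):=v(x_0)-2v(x_1)+v(x_2).
\]
Then $h_lA_l(v,z)=\beta\,\omega(v)\omega(z)+\tilde A(v,z)$, where $\tilde A$ does not involve $\beta$. For the hat functions $\phi_0,\phi_1,\phi_2$ we have
\[
 |\omega(\phi_a)|\in\{1,2\},\qquad|\tilde A(v,\phi_a)|\le C_2(|t|+\sigma),\qquad|\tilde A(\phi_a,\phi_a)|\le C_2,
\]
with an absolute constant $C_2$. The energy on $(x_1,x_2)$ and the ghost penalty together control $\frac12(v(x_1)-v(x_0))^2$. Young's inequality therefore gives
\begin{equation}\label{eq:coer}
 A_l(v,v)\ge h_l^{-1}t^2 .
\end{equation}

The basic operations act on $t$, $\sigma$ and $\omega$ as follows.
\begin{itemize}
\item Prolongation preserves $t$, reduces $\sigma$ to at most $\sigma/2$, and replaces $\omega$ by $0$ or $\omega/2$.
\item Relaxation at a node $a\ge3$ replaces $v(x_a)$ by the mean of its neighbors. It preserves $t$ and $\omega$ and does not increase $\sigma$.
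\item Let $\beta\ge2C_2$. Relaxation at a node $a\le2$ changes $v(x_a)$ by at most $4|\omega|+2C_2(|t|+\sigma)/\beta$. Afterwards $A_l(v,\phi_a)=0$, so the new values satisfy $|\omega|\le C_2(|t|+\sigma)/\beta$.
\end{itemize}

Put $v^0(x):=1-x$ and $v^l:=K_l^*v^{l-1}$, and let $t_l:=v^l(x_\Gamma)$. Choose $\varepsilon\le\frac14$ such that $2(1-\varepsilon)^2\ge\lambda$. We claim that, for sufficiently large $\beta$, every $v^l$ satisfies
\begin{equation}\label{eq:invariant}
 t>0,\qquad\sigma\le t,\qquad|\omega|\le2C_2t/\beta,
\end{equation}
and that $t_l\ge(1-\varepsilon)t_{l-1}$.

The function $v^0$ satisfies \eqref{eq:invariant}. Suppose that $v^{l-1}$ does. After prolongation we have $\sigma\le t_{l-1}/2$. The smoother $K_l^*$ contains $O(n)$ relaxations at nodes $a\le2$. As long as \eqref{eq:invariant} holds and $t\le2t_{l-1}$, each of them changes $t$ and $\sigma$ by $O(t_{l-1}/\beta)$. If $\beta$ is a sufficiently large multiple of $n/\varepsilon$, induction over the relaxations gives
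\[
 |t-t_{l-1}|\le\varepsilon t_{l-1},\qquad\sigma\le(\tfrac12+\varepsilon)t_{l-1}\le t
\]
throughout the smoothing step. The bound on $\omega$ then follows from the list above. This proves the claim.

By \eqref{eq:coer} we have $\|v^L\|_{A_L}^2\ge h_L^{-1}(1-\varepsilon)^{2L}t_0^2\ge\lambda^L$. On the other hand, $\|v^0\|_{A_0}^2$ is bounded by an absolute constant, because $\omega(v^0)=0$. The map $v^0\mapsto v^L$ is the adjoint of the map $u\mapsto u_0$ of Section~\ref{sec:mg}. For $u=v^L$ we thus get
\[
 \|u\|_{A_L}^2=A_0(u_0,v^0)\le D^{1/2}\|v^0\|_{A_0},\qquad\text{that is,}\qquad\frac{D}{\|u\|_{A_L}^2}\ge\frac{\|v^L\|_{A_L}^2}{\|v^0\|_{A_0}^2}\ge c\lambda^L .
\]
By \eqref{eq:id1} this bounds the largest eigenvalue from below. Finally, the hat function that is relaxed first lies in the kernel of $K_L$. It is therefore an eigenvector of $I-E_L$ with eigenvalue $1$.
\end{proof}

In this example a large ghost penalty keeps the local relaxations from reducing the boundary value, and each prolongation doubles its penalty. This is consistent with the divergence reported in \cite{CK}, although the smoother used there differs from ours.

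\begin{remark}
The thresholds for $\kappa$, $\nu$ and $m$ in Theorem~\ref{thm:main} are not explicit. The theorem does not show that smoothing on the cut elements alone, as in \cite{LGR,CK}, is always enough for rediscretized forms. The constants in Theorems~\ref{thm:main} and~\ref{thm:one} depend on the polynomial degree and on $\beta$ and $\gamma$. Locally refined meshes and the $H(\mathrm{curl})$ and $H(\mathrm{div})$ problems of \cite{BM} are not treated here.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ADSS} B.~Ayuso de Dios, K.~Dunn, M.~Sarkis and S.~Scacchi, \emph{Dirichlet--Neumann preconditioning for stabilised unfitted discretization of high contrast problems}, in Domain Decomposition Methods in Science and Engineering XXV, Springer, 2020.
\bibitem{BM} S.~Badia and J.~Manyer, \emph{Geometric multigrid preconditioners for unfitted discretisations of the de Rham complex}, arXiv:2610.22865, 2026.
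\bibitem{BP} J.~H.~Bramble and J.~E.~Pasciak, \emph{New estimates for multilevel algorithms including the V-cycle}, Math. Comp., 60 (1993), pp.~447--471.
\bibitem{BPX} J.~H.~Bramble, J.~E.~Pasciak and J.~Xu, \emph{The analysis of multigrid algorithms with nonnested spaces or noninherited quadratic forms}, Math. Comp., 56 (1991), pp.~1--34.
\bibitem{Br} S.~C.~Brenner, \emph{Convergence of nonconforming V-cycle and F-cycle multigrid algorithms for second order elliptic boundary value problems}, Math. Comp., 73 (2004), pp.~1041--1066.
\bibitem{Bu} E.~Burman, \emph{Ghost penalty}, C. R. Math. Acad. Sci. Paris, 348 (2010), pp.~1217--1220.
\bibitem{BGSS} E.~Burman, J.~Guzm\'an, M.~A.~S\'anchez and M.~Sarkis, \emph{Robust flux error estimation of an unfitted Nitsche method for high-contrast interface problems}, IMA J. Numer. Anal., 38 (2018), pp.~646--668.
\bibitem{BH} E.~Burman and P.~Hansbo, \emph{Fictitious domain finite element methods using cut elements: II. A stabilized Nitsche method}, Appl. Numer. Math., 62 (2012), pp.~328--341.
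\bibitem{CK} C.~Cui and G.~Kanschat, \emph{A multigrid method for CutFEM and its implementation on GPU}, arXiv:2508.11608, 2025.
\bibitem{dP} F.~de Prenter, C.~V.~Verhoosel, E.~H.~van Brummelen, J.~A.~Evans, C.~Messe, J.~Benzaken and K.~Maute, \emph{Multigrid solvers for immersed finite element methods and immersed isogeometric analysis}, Comput. Mech., 65 (2020), pp.~807--838.
\bibitem{DSW} M.~Dryja, M.~V.~Sarkis and O.~B.~Widlund, \emph{Multilevel Schwarz methods for elliptic problems with discontinuous coefficients in three dimensions}, Numer. Math., 72 (1996), pp.~313--348.
\bibitem{DGTZ} H.-Y.~Duan, S.-Q.~Gao, R.~C.~E.~Tan and S.~Zhang, \emph{A generalized BPX multigrid framework covering nonnested V-cycle methods}, Math. Comp., 76 (2007), pp.~137--152.
\bibitem{GK} J.~Gopalakrishnan and G.~Kanschat, \emph{A multilevel discontinuous Galerkin method}, Numer. Math., 95 (2003), pp.~527--550.
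\bibitem{GR} S.~Gross and A.~Reusken, \emph{Analysis of optimal preconditioners for CutFEM}, arXiv:2202.09069, 2022.
\bibitem{HH} A.~Hansbo and P.~Hansbo, \emph{An unfitted finite element method, based on Nitsche's method, for elliptic interface problems}, Comput. Methods Appl. Mech. Engrg., 191 (2002), pp.~5537--5552.
\bibitem{HMT} S.~Hofmann, M.~Mitrea and M.~Taylor, \emph{Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains}, J. Geom. Anal., 17 (2007), pp.~593--647.
\bibitem{KY} R.~Kornhuber and H.~Yserentant, \emph{Multilevel methods for elliptic problems on domains not resolved by the coarse grid}, Contemp. Math., 180 (1994), pp.~49--60.
\bibitem{LR} C.~Lehrenfeld and A.~Reusken, \emph{Optimal preconditioners for Nitsche-XFEM discretizations of interface problems}, Numer. Math., 135 (2017), pp.~313--332.
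\bibitem{LLYZ} R.~Li, Q.~Liu, F.~Yang and S.~Zhao, \emph{Preconditioned reconstructed discontinuous approximation for elliptic interface problem on unfitted mesh}, arXiv:2605.28380, 2026.
\bibitem{LGR} T.~Ludescher, S.~Gross and A.~Reusken, \emph{A multigrid method for unfitted finite element discretizations of elliptic interface problems}, SIAM J. Sci. Comput., 42 (2020), pp.~A318--A342.
\bibitem{NS} J.~A.~Nitsche and A.~H.~Schatz, \emph{Interior estimates for Ritz--Galerkin methods}, Math. Comp., 28 (1974), pp.~937--958.
\bibitem{Wi} M.~Wichrowski, two-level analysis of vertex patch multigrid for CutFEM, 2026; cited here as described in \cite[Section~1]{BM}.
\bibitem{Wid} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math., 5 (1971), pp.~299--308.
\end{thebibliography}

\end{document}
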